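\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=magenta, urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Extend}{\textnormal{Extend}}
\newcommand{\cR}{\mathcal{R}}

\title{A short proof of the $(p+q)^{O(pq)}$-approximation for\\ $(p,q)$-Flexible Graph Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(p,q)$-Flexible Graph Connectivity problem asks for a cheapest set of edges, in a graph with safe and unsafe edges, that has $p$ safe edges or $p+q$ edges across every cut. Chandrasekaran, Jiang, and Kalathur recently gave a randomized polynomial-time $(p+q)^{O(pq)}$-approximation for it. We give a short proof of their theorem. Our algorithm repeatedly finds a violated cut and repairs it with at most $q+1$ minimum-cost packings of arborescences. Each packing costs at most twice the optimum, and the number of distinct packings is bounded in terms of $p$ and $q$. The algorithm is deterministic and runs in polynomial time for all $p$ and $q$. With one additional lemma, the same proof improves the factor to $2(1+p+\cdots+p^q)$.
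\end{abstract}

\section{Introduction}\label{sec:intro}

We study the $(p,q)$-Flexible Graph Connectivity problem, or $(p,q)$-FGC. Let $G=(V,E=S\uplus U)$ be an undirected graph, possibly with parallel edges. The edges in $S$ are \emph{safe} and those in $U$ are \emph{unsafe}. For $F\subseteq E$ and $B\subseteq V$, let $\delta_F(B)$ consist of the edges of $F$ that join $B$ to $V\setminus B$. We say that $F$ \emph{satisfies} $B$ if $|\delta_{F\cap S}(B)|\ge p$ or $|\delta_F(B)|\ge p+q$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{$(p,q)$-FGC:}

\textbf{Given:} A graph $G=(V,E=S\uplus U)$, costs $c:E\to\mathbb{R}_{\ge0}$, and integers $p,q\ge0$.

\textbf{Goal:} Minimize $c(F):=\sum_{e\in F}c_e$ over the sets $F\subseteq E$ that satisfy every non-empty $B\subsetneq V$.
\end{minipage}}
\end{center}

The model is due to Adjiashvili, Hommelsheim, and M\"uhlenthaler \cite{AHM} for $p=q=1$, and to Boyd, Cheriyan, Haddadan, and Ibrahimpur \cite{BCHI} in general. The latter authors obtained the factors $q+1$ for $p=1$, $4$ for $q=1$, and $O(q\log|V|)$ for all $p$ and $q$. Factors independent of $|V|$ followed in further special cases (see, e.g., \cite{BCGI,CJ}), and Ibrahimpur and V\'egh \cite{IV} improved the general factor to $O(\log|V|)$. Chandrasekaran, Jiang, and Kalathur \cite{CJK} then showed that a factor depending only on $p$ and $q$ is always attainable. Whether an absolute constant is attainable is listed as open in \cite{CK}.

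We assume throughout that the instance is feasible and that $p\ge1$, since $F=\emptyset$ is optimal for $p=0$. Let $\OPT$ be the optimum cost. Following \cite{CJK}, set
\[
L(p,j):=\prod_{\ell=p}^{p+j-1}\binom{\ell}{p-1}
\qquad\text{and}\qquad
\alpha(p,q):=\sum_{j=0}^{q}jL(p,j)=(p+q)^{O(pq)},
\]
where $L(p,0)=1$. The main theorem of \cite{CJK} is a randomized polynomial-time algorithm that, with constant probability, finds a feasible solution of cost $O(\alpha(p,q))\OPT$. We prove it in the following form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for $(p,q)$-FGC that runs in polynomial time, with $p$ and $q$ part of the input, and finds a feasible solution of cost at most $2\sum_{j=0}^{q}L(p,j)\cdot\OPT$.
\end{theorem}

For $q\ge1$ this factor is at most $2+2\alpha(p,q)\le4\alpha(p,q)$, and for $q=0$ it is $2$. Hence Theorem~\ref{thm:main} contains the theorem of \cite{CJK}. This deterministic form is announced, without proof, in a remark of \cite{CJK}. A small change to our algorithm replaces $L(p,j)$ by $p^j$, which is never larger.

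\begin{theorem}\label{thm:better}
Theorem~\ref{thm:main} holds with the factor $2\sum_{j=0}^{q}p^j$, which is at most $4p^q$ when $p\ge2$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:main}. Its only external ingredients are Edmonds' results on packing arborescences and the enumeration of near-minimum cuts, both of which \cite{CJK} also uses. Section~\ref{sec:better} is needed only for Theorem~\ref{thm:better}.
\end{remark}

\subsection{Techniques}

We begin with the ideas that we borrow. Khuller and Vishkin \cite{KV} approximated edge-connectivity problems by bidirecting the graph and buying a cheapest packing of arborescences. Boyd et al.\ \cite{BCHI} adapted this to $(1,q)$-FGC by letting arborescences share safe arcs. From \cite{CJK} we take the idea of setting aside $p-1$ arborescences of a packing and lifting the capacity bound on the safe arcs of the others. Its authors credit their key ideas to ChatGPT Astra, and trace the choice of subsets to an argument of Chekuri and Jain \cite{CJ} for paths.

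The proof in \cite{CJK} starts from Jain's algorithm \cite{Jain} and runs $q$ augmentation phases. Within each phase, a recursion builds a family of digraphs, and a structure theorem identifies their minimum rooted cuts with the cuts that need augmenting. A rooted augmentation problem is then solved in each digraph. When $p$ and $q$ make the recursion too slow, the randomized algorithm of \cite{IV} is used instead.

Two observations let us dispense with all of these steps. The first is that \emph{if we have bought $j\le q$ unsafe edges across a cut, then these edges and an optimum solution together have $p+j$ edges across it}. Indeed, the optimum has $p+q$ edges there, or it has $p$ safe edges, which differ from our $j$ unsafe ones. So we can pass directly from $j$ arborescences to $p+j$ arborescences at cost $2\OPT$, keep $j+1$ of them, and repeat. We never need to know which cuts are minimum or which need augmenting.

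The second observation is that the choices of $j+1$ arborescences need not be enumerated. A violated cut tells us which ones to keep, and at most $|E|$ cuts are ever repaired. The number of possible choices therefore enters the approximation factor but not the running time.

\section{Preliminaries}\label{sec:prelims}

Let $|V|\ge2$. Feasibility gives $p\le|E|$. We may also assume $q\le|E|$, because lowering a larger $q$ to $|E|$ does not change the feasible solutions. Fix a root $r\in V$. By a \emph{cut} we mean a non-empty subset of $V\setminus\{r\}$. A set of edges is feasible exactly when it satisfies every cut.

Let $A$ consist of both orientations of every edge of $G$. An arc inherits its cost and its type (safe or unsafe) from its edge. For $R\subseteq A$, let $E(R)$ be the set of edges with an orientation in $R$. An arc \emph{enters} $B$ if its head is in $B$ and its tail is not. Distinct arcs entering $B$ come from distinct edges of $\delta_E(B)$. An \emph{arborescence} is a spanning tree directed away from $r$, so it has an arc entering every cut.

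\begin{theorem}[Edmonds \cite{Edm}; see {\cite[Chapter 53]{Sch}}]\label{thm:edmonds}
A digraph on $V$, possibly with parallel arcs, has $k$ arc-disjoint arborescences if and only if at least $k$ arcs enter every cut. In that case, for any non-negative arc costs, $k$ arc-disjoint arborescences of minimum total cost can be found in deterministic polynomial time.
\end{theorem}

We also need the feasibility test of \cite{BCHI}, in a form that returns a violated cut. We recall its proof.

\begin{proposition}\label{prop:test}
Given $F\subseteq E$, one can find a cut that $F$ does not satisfy, or determine that $F$ is feasible, in deterministic polynomial time.
\end{proposition}
\begin{proof}
In $(V,F)$, give weight $p+q$ to safe edges and weight $p$ to unsafe edges. Satisfied cuts have weight at least $p(p+q)$, and all other cuts have weight less than $2p(p+q)$. If a minimum cut has weight less than $p(p+q)$, return it. Otherwise, every violated cut has weight less than twice the minimum. All such cuts can be listed in deterministic polynomial time \cite{NNI}, and we check each one.
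\end{proof}

\section{Extending frames}\label{sec:frames}

Call $R\subseteq A$ a \emph{$j$-frame} if every cut is entered by a safe arc of $R$ or by at least $j$ arcs of $R$. The empty set is a $0$-frame. Our algorithm buys edges only through the following procedure.

\medskip
\noindent\fbox{\begin{minipage}{0.95\linewidth}
\textbf{Extend$(R,j)$}
\begin{enumerate}\setlength{\itemsep}{2pt}
\item Obtain $D_R$ from $(V,A)$ by setting the cost of every arc of $R$ to zero, and then replacing every safe arc of $R$ by $p+j$ parallel copies.
\item Return $p+j$ arc-disjoint arborescences $T_1,\dots,T_{p+j}$ of minimum total cost in $D_R$.
\end{enumerate}
\end{minipage}}
\medskip

The procedure is deterministic, so its output depends only on $R$ and $j$. We identify each copy with its original arc and regard the $T_i$ as subsets of $A$. With this convention,
\begin{equation}\label{eq:share}
\text{an arc that lies in two of the $T_i$ is a safe arc of $R$.}
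\end{equation}

\begin{lemma}\label{lem:extend}
Let $R$ be a $j$-frame with $0\le j\le q$. Then $\Extend(R,j)$ succeeds in polynomial time, and its output has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The edges in $E(T_1\cup\dots\cup T_{p+j})\setminus E(R)$ have total cost at most $2\OPT$.
\item The union of any $j+1$ of the $T_i$ is a $(j+1)$-frame.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F^*$ be an optimum solution. Let $D^*$ be the subgraph of $D_R$ formed by the arcs of $R$, with all their copies, and both orientations of the edges of $F^*$. The total cost of $D^*$ is at most $2\OPT$. We claim that at least $p+j$ arcs of $D^*$ enter every cut $B$. This is clear if a safe arc of $R$ enters $B$, or if $|\delta_{F^*}(B)|\ge p+q$. In the remaining case, $R$ provides $j$ unsafe arcs entering $B$ and $F^*$ provides $p$ safe ones.

By Theorem~\ref{thm:edmonds}, $D^*$ contains $p+j$ arc-disjoint arborescences. So the procedure succeeds, and its output costs at most $2\OPT$ in $D_R$. Arcs outside $R$ keep their costs in $D_R$, which gives (1).

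For (2), fix a cut and take an arc entering it from each of the $j+1$ arborescences. Either one of these arcs is safe, or they are all distinct by \eqref{eq:share}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the following algorithm.

\medskip
\noindent\fbox{\begin{minipage}{0.95\linewidth}
\textbf{Repair-Cuts$(G,c,p,q)$}
\begin{enumerate}\setlength{\itemsep}{2pt}
\item Set $F\gets\emptyset$.
\item While Proposition~\ref{prop:test} finds a cut $B$ that $F$ does not satisfy, set $R_0\gets\emptyset$ and do the following for $j=0,1,\dots,q$:
\begin{enumerate}[label=(\roman*)]\setlength{\itemsep}{2pt}
\item Compute $(T_1,\dots,T_{p+j})\gets\Extend(R_j,j)$ and add $E(T_1\cup\dots\cup T_{p+j})$ to $F$.
\item If $j=q$, or if at least $p$ of the $T_i$ have a safe arc entering $B$, exit the for-loop.
\item Otherwise, at least $j+1$ of the $T_i$ have no safe arc entering $B$. Let $R_{j+1}$ be the union of $j+1$ such arborescences.
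\end{enumerate}
\item Return $F$.
\end{enumerate}
\end{minipage}}
\medskip

By Lemma~\ref{lem:extend}(2) and the choice in Step 2(iii), the following holds whenever Step 2(i) begins:
\begin{equation}\label{eq:inv}
\text{$R_j$ is a $j$-frame,\quad $E(R_j)\subseteq F$,\quad and no safe arc of $R_j$ enters $B$.}
\end{equation}

\emph{Feasibility and running time.} Consider the moment at which the for-loop is exited. Each $T_i$ has an arc entering $B$. By \eqref{eq:share} and \eqref{eq:inv}, no arc entering $B$ lies in two of the $T_i$. Hence $F$ has $p+q$ edges across $B$ if $j=q$, and it has $p$ safe edges across $B$ otherwise. In both cases $F$ now satisfies $B$, so $F$ has gained an edge. Thus the while-loop ends after at most $|E|$ iterations, with $F$ feasible. Each iteration calls Extend at most $q+1$ times, so the running time is polynomial.

\emph{Cost.} Let $\cR_j$ be the set of values taken by $R_j$ during the entire run. Then $\cR_0\subseteq\{\emptyset\}$. Every member of $\cR_{j+1}$ is the union of $j+1$ of the $p+j$ arborescences in $\Extend(R,j)$ for some $R\in\cR_j$. Therefore
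\[
|\cR_{j+1}|\le\binom{p+j}{j+1}|\cR_j|=\binom{p+j}{p-1}|\cR_j|,
\]
and $|\cR_j|\le L(p,j)$ follows by induction. By Lemma~\ref{lem:extend}(1) and \eqref{eq:inv}, a call to $\Extend(R_j,j)$ increases $c(F)$ by at most $2\OPT$. A repeated call with the same arguments adds nothing to $F$. Hence
\[
c(F)\le 2\sum_{j=0}^q|\cR_j|\cdot\OPT\le 2\sum_{j=0}^qL(p,j)\cdot\OPT.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:better}}\label{sec:better}

To improve the factor, we cut the number of choices in Step 2(iii) down to $p$. Let $R$ be a $j$-frame with $j\le q$, and let $N$ be the set of arcs outside $R$ that are used by $\Extend(R,j)$. Call a cut \emph{tight} if exactly $j$ arcs of $R$ enter it and none of them is safe. By \eqref{eq:share}, at least $p$ arcs of $N$ enter every tight cut.

The next lemma is a special case of Frank's theorem on disjoint coverings of an intersecting family \cite{Fra}. We include the usual proof, which follows Lov\'asz's method \cite{Lov}, in order to verify the running time.

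\begin{lemma}\label{lem:split}
In deterministic polynomial time, $N$ can be partitioned into sets $N_1,\dots,N_p$, each of which has an arc entering every tight cut.
\end{lemma}
\begin{proof}
For $Z\subseteq A$, let $d_Z(X)$ be the number of arcs of $Z$ entering $X$. Let $\rho(X)$ count the arcs of $R$ entering $X$, with each safe arc counted $j+1$ times. These functions are submodular. We have $\rho\ge j$ on all cuts, with equality exactly on the tight ones. Hence, if two tight cuts intersect, their intersection and union are tight.

Suppose $Z\subseteq N$ has $d_Z\ge k\ge2$ on all tight cuts. We find $C\subseteq Z$ with $d_C\ge1$ and $d_{Z\setminus C}\ge k-1$ on all tight cuts. Removing such a set for $k=p,p-1,\dots,2$ in turn proves the lemma. Call a tight cut $X$ \emph{open} if $d_C(X)=0$, and \emph{critical} if $d_{Z\setminus C}(X)=k-1$. Starting from $C=\emptyset$, we add arcs to $C$ until no cut is open, while maintaining that
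\begin{enumerate}[label=(\alph*)]
\item $d_{Z\setminus C}\ge k-1$ on all tight cuts, and
\item no open cut contains the head of an arc of $C$.
\end{enumerate}
Let $Y$ be a maximal open cut. The union of two intersecting open cuts is open, so every open cut that meets $Y$ lies in $Y$. Consequently, an arc entering $Y$ enters every open cut that contains its head, and adding it to $C$ preserves (b). To preserve (a), we need an arc of $Z\setminus C$ that enters $Y$ but no critical cut.

If no critical cut meets $Y$, any arc of $Z$ entering $Y$ will do. Otherwise, let $X$ be minimal among the critical cuts that meet $Y$. The cut $X\cap Y$ is tight, and by (b) no arc of $C$ enters it. So $d_{Z\setminus C}(X\cap Y)\ge k>d_{Z\setminus C}(X)$, and some arc $uv\in Z\setminus C$ has $u\in X\setminus Y$ and $v\in X\cap Y$. Suppose $uv$ enters a critical cut $X'$. Then $X\cap X'$ is critical, by submodularity and (a). It contains $v$ but not $u$, which contradicts the minimality of $X$. So $uv$ is the required arc.

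It remains to implement a step. The open cuts are the cuts with $\rho+d_C=j$. A maximum flow computation from $r$ to a vertex $w$ therefore finds the largest open cut containing $w$, if there is one, and this cut can serve as $Y$. We then try each arc of $Z$ entering $Y$. Condition (a) says that $k\rho+d_{Z\setminus C}\ge kj+k-1$ on all cuts, which is again tested by maximum flows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:better}]
After Step 2(i) of Repair-Cuts, apply Lemma~\ref{lem:split} with $R=R_j$. Replace the other two steps as follows.
\begin{enumerate}
\item[(ii$'$)] If $j=q$, or if each of $N_1,\dots,N_p$ has a safe arc entering $B$, exit the for-loop.
\item[(iii$'$)] Otherwise, set $R_{j+1}\gets R_j\cup N_i$ for some $N_i$ that has no safe arc entering $B$.
\end{enumerate}
The set $N_i$ is disjoint from $R_j$ and has an arc entering every tight cut. So $R_{j+1}$ is a $(j+1)$-frame, and \eqref{eq:inv} continues to hold. If the for-loop is exited with $j=q$, then $F$ satisfies $B$ as before. If it is exited earlier, the disjoint sets $N_i$ give $p$ safe edges of $F$ across $B$. The partition depends only on $R_j$ and $j$, so now $|\cR_{j+1}|\le p|\cR_j|$ and hence $|\cR_j|\le p^j$. The rest of the analysis in Section~\ref{sec:main} is unchanged.
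\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by Claude, an AI system.

\end{document}
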